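\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VC}{V_{\CC}}
\newcommand{\nn}{\mathcal N}
\newcommand{\cone}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Modular Cherednik identities]{Modular Cherednik identities for Baker--Akhiezer functions with arbitrary multiplicities}
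\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Baker--Akhiezer (BA) function to every reduced irreducible root system, every complex multiplicity and every matrix in $SL_2(\Z)$ with positive lower left entry. We prove that these functions, regarded as integral kernels, compose according to matrix multiplication. In the self-dual case of Macdonald's theory, the orthogonality relations and Cherednik--Macdonald--Mehta integrals of Chalykh and Etingof are instances of this law in which the multiplicities are non-negative integers and both factors have lower left entry $1$. We also obtain a summation formula. In particular, their real integral and their summation formula hold for non-integer multiplicities, as they expected. The new functions are eigenfunctions of commuting difference operators, with one family for each rational slope.
\end{abstract}

\maketitle

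\section{Introduction}

The Macdonald polynomials \cite{M} are the symmetric polynomial eigenfunctions of a commuting family of difference operators, which depend on a root system and on parameters $q,t$. For a generic eigenvalue, their place is taken by the basic Harish-Chandra series \cite{LS,vMS,NS,St}. When $t=q^{-m}$ with $m\in\Z_+$ this series terminates. It then becomes the Baker--Akhiezer (BA) function $\psi(\lambda,x)$ of Chalykh \cite{C02}, which is determined by its shape and by finitely many linear conditions.

Chalykh and Etingof \cite{CE} computed the integral of a product of two BA functions against the Macdonald weight. Over a shifted torus the result is an orthogonality relation \cite[Theorem 4.1]{CE}. If the Gaussian $q^{-|x|^2/2}$ is inserted, the result is again $\psi$ \cite[Theorem 5.1]{CE}, and this implies Cherednik's identities \cite{Ch1} for $t=q^{m+1}$. There are companion formulas for a real cycle and for a lattice sum. With the Gaussian $q^{-\ell|x|^2/2}$ one obtains a new, twisted BA function $\psi_\ell$, introduced by Chalykh in the appendix to \cite{CE}.

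These results are restricted in two ways. First, $m$ must be an integer, because the proofs move the contour from one Weyl chamber to another. In \cite[Remark 5.8]{CE} the real integral and the lattice sum are expected to survive for non-integer $m$. Second, only integer twists $\ell$ occur. In type $A$ the functions $\psi_\ell$ are eigenfunctions for the integer rays of the Ding--Iohara--Miki algebra \cite{CF,MMP1}, and finding eigenfunctions for rational rays is left open in \cite{MMP1}. The recent work \cite{MMP2} also deals with integer rays and integer $m$.

We remove both restrictions. Our first main result is the construction of a meromorphic function $\psi_g(\lambda,x)$ for all complex $m$ and all $g=\mat abcd\in SL_2(\Z)$ with $c>0$ (Theorems \ref{exist} and \ref{general}). Up to Gaussian factors, $c=1$ gives the basic Harish-Chandra series, while $c=\ell$, $d\equiv-1\pmod\ell$, $m\in\Z_+$ gives $\psi_\ell$.

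Our second main result is the composition law
\[
\int\psi_g(\lambda,x)\,\psi_h(x,\mu)\,(\text{weight})\,dx=\psi_{gh}(\lambda,\mu)
\]
for every pair $g,h$ and all complex $m$. Its precise form depends on the lower left entry of $gh$. If this entry is positive, one integrates over an imaginary cycle (Theorem \ref{imag}). If it is negative, one integrates over a real cycle and obtains $\psi_{-gh}$ (Theorem \ref{real}), and there is also a summation formula (Theorem \ref{sum}). If it is zero, the law becomes an orthogonality relation (Theorem \ref{ort}). As an application, $\psi_g$ is a common eigenfunction of $W$-invariant difference operators attached to the slope $d/c$ (Theorem \ref{ops}).

The paper is organized as follows. Section 2 fixes notation and recalls the cancelation of residues. Section 3 constructs $\psi_g$. Section 4 treats orthogonality and the difference operators, Section 5 the Gaussian integrals, and Section 6 the sums. We work in the self-dual case {\bf b} of \cite{CE}, which exists for every reduced root system and is the setting of \cite[Theorem 5.1]{CE}. In cases {\bf a} and {\bf c} we extend only the untwisted orthogonality relations (Proposition \ref{ac}). We do not consider $|q|=1$.

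We end by indicating what is taken from earlier work. Our starting point is the existence of $\psi$ \cite{C02,CE}. The cancelation of residues comes from \cite{EV,CE}. The comparison of expansions in different chambers, and its use to produce new BA functions, come from \cite{CE}. For $c=1$ the meromorphic continuation in Theorem \ref{general} is essentially known \cite{vMS,NS,St}, although our proof is different. For arbitrary $t$ the closest result we know is that of Langmann, Noumi and Shiraishi \cite[Section 4.1]{LNS}. Their eigenvalue equation for the operator $\mathcal T$ is in essence the type $A$ case of Theorem \ref{imag} in which all three lower left entries equal $1$. The role of $SL_2(\Z)$ in Macdonald theory is due to Cherednik \cite{Ch2}, and composing Gaussian kernels along a continued fraction is familiar from Chern--Simons theory \cite{J}. Interpolation from integer parameters is a classical device, cf.\ \cite{I}. Here it has to be supported by a convergence theorem and a growth estimate, which we derive from the composition law itself.

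\section{Notations and quasi-invariants}

\subsection{Notations}
Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$, with Weyl group $W$, positive roots $R_+$, simple roots $\alpha_1,\dots,\alpha_n$ and fundamental weights $\omega_1,\dots,\omega_n$. We write $Q,P$ and $Q^\vee,P^\vee$ for the root and weight lattices of $R$ and $R^\vee$, and $P_{++}$ for the dominant weights. Let $\cone$ be the real cone generated by the $\alpha_i$, let $Q_+=Q\cap\cone$, and let $\htt$ be the linear function with $\htt\alpha_i=1$. The scalar product is extended bilinearly to $\VC$. We put $|x|^2=\ip xx$ and denote the Hermitian norm by $\|x\|$.

Fix $0<q<1$ and $W$-invariant multiplicities $m_\alpha\in\CC$. Put
\[
\kappa=\frac{2\pi i}{\log q},\qquad q_\alpha=q^{|\alpha|^2/2},\qquad t_\alpha=q_\alpha^{-m_\alpha},\qquad \rho=\frac12\sum_{\alpha\in R_+}m_\alpha\alpha .
\]
As usual, $\mm_\pi(x)=\sum_{\nu\in W\pi}q^{\ip\nu x}$, $(T^\nu f)(x)=f(x+\nu)$ and $(s;q)_\infty=\prod_{j\ge0}(1-sq^j)$. Define
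\begin{gather*}
\sigma(x)=\prod_{\alpha\in R_+}(q_\alpha t_\alpha^{-1}q^{-\ip\alpha x};q_\alpha)_\infty,\qquad
\delta(x)=\frac1{\sigma(x)}\prod_{\alpha\in R_+}(q_\alpha q^{-\ip\alpha x};q_\alpha)_\infty,\\
\delta^*(x)=\prod_{\alpha\in R_+}\frac{(t_\alpha q^{-\ip\alpha x};q_\alpha)_\infty}{(q^{-\ip\alpha x};q_\alpha)_\infty},\qquad
\Delta=q^{\ip\rho x}\delta,\qquad \Delta^*=q^{\ip\rho x}\delta^*.
\end{gather*}
The function $1/(\Delta\Delta^*)$ is the Macdonald weight times a $P$-periodic factor.

Let $\LL=\CC[t_\alpha^{\pm1}]$. As power series in the $q^{-\ip{\alpha_i}x}$, the functions $\sigma,\delta,\delta^*$ have constant term $1$ and coefficients in $\LL$. We call $m$ {\bf integral} if all $m_\alpha\in\Z_+=\{0,1,\dots\}$. A rational function of the $t_\alpha^{1/2}$ which vanishes for all integral $m$ is zero. We refer to this fact as {\bf interpolation}.

A vector $\xi\in V$ is {\bf big} if $\ip{\alpha^\vee}\xi<-|\mathrm{Re}\,m_\alpha|$ for all $\alpha\in R_+$. A point $x\in\VC$ is {\bf regular} if $q^{\ip\alpha x}\notin q_\alpha^{\Z}$ for all $\alpha\in R$. For $\xi,\eta\in V$ put $C_\xi=\xi+iV$ and $D_\eta=i\eta+V$. We call $D_\eta$ regular if all its points are regular, that is, if $i\ip\alpha\eta\notin\kappa\Z$ for all $\alpha$.

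\subsection{Matrices and phases}
Let $\GG$ be the set of $g=\mat abcd\in SL_2(\Z)$ with $c>0$. It is preserved by
\[
g\mapsto g^*=\mat dbca,\qquad g\mapsto\bar g=-g^{-1}=\mat{-d}bc{-a}.
\]
It contains $S_k=\mat0{-1}1k$ for $k\in\Z$, and we write $S=S_0$. For $c\ne0$ put
\[
\Phi_g(\lambda,x)=\frac{2\ip\lambda x-a|\lambda|^2-d|x|^2}{2c}.
\]
Given $g,h\in\GG$, we denote the lower left entries of $g$, $h$, $gh$ by $c$, $c'$, $c''$. If $c''\ne0$, put
\[
\tau=\frac{c''}{cc'},\qquad x_0=\frac{c'\lambda+c\mu}{c''},\qquad x_1=\frac{c'\lambda-c\mu}{c''}.
\]
Completing the square gives
\begin{align}
\label{ph0}\Phi_g(\lambda,x)+\Phi_h(x,\mu)&=\Phi_{gh}(\lambda,\mu)-\tau|x-x_0|^2/2,\\
\label{ph1}\Phi_g(\lambda,x)+\Phi_h(-x,\mu)&=\Phi_{-gh}(\lambda,\mu)-\tau|x-x_1|^2/2.
\end{align}
We integrate over $C_\xi$ if $\tau>0$ and over $D_\eta$ if $\tau<0$. In both cases the Lebesgue measure is normalized by $\int q^{-\tau|x|^2/2}dx=1$. Compact tori have total measure $1$.

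\subsection{Cancelation of residues}
In this subsection $m$ is integral. Then
\[
\Delta(x)=q^{\ip\rho x}\prod_{\alpha\in R_+}\prod_{j=1}^{m_\alpha}\bigl(1-q_\alpha^jq^{-\ip\alpha x}\bigr),\qquad \Delta(-x)=(-1)^MC\,\Delta^*(x),
\]
where $M=\sum_{\alpha\in R_+}m_\alpha$ and $C=\prod_{\alpha\in R_+}q_\alpha^{m_\alpha(m_\alpha+1)/2}$.

By an exponential polynomial we mean a finite linear combination of functions $q^{\ip\nu x}$ with exponents $\nu\in\mathbb Q\otimes Q$. It is a Laurent polynomial on some torus $\VC/N\kappa Q^\vee$. Its Newton polytope is the convex hull of its exponents, and these polytopes add under multiplication. The Newton polytope of $\Delta$ is
\begin{equation}\label{poly}
\nn=\conv(W\rho)=\bigcap_{w\in W}w(\rho-\cone).
\end{equation}

An entire function $f$ is {\bf quasi-invariant} if, for all $\alpha\in R$ and $1\le j\le m_\alpha$,
\begin{equation}\label{qi}
f(x)=f(x-j\alpha)\quad\text{whenever}\quad q^{\ip\alpha x}=q_\alpha^j.
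\end{equation}
Such functions form a ring, which is stable under $W$, under $x\mapsto-x$ and under translations by $\kappa P^\vee$. It contains $q^{\pm|x|^2/2}$, the orbit sums $\mm_\pi$ with $\pi\in P$, and all entire $Q$-periodic functions.

\begin{lemma}[cf.\ {\cite[Theorem 5.1]{EV}, \cite[Proposition 4.2]{CE}}]\label{res}
Let $f$ be quasi-invariant and let $U(x)=\Delta(x)\Delta(-x)$.

\noindent$(1)$ Suppose that $f$ is $N\kappa Q^\vee$-periodic, or that it has Gaussian decay in $\mathrm{Im}\,x$, uniformly for bounded $\mathrm{Re}\,x$. Then the integral of $f/U$ over $C_{w\xi}/N\kappa Q^\vee$, respectively over $C_{w\xi}$, is the same for all $w\in W$ and all big $\xi$.

\noindent$(2)$ Suppose that $f$ has Gaussian decay in $\mathrm{Re}\,x$, uniformly for bounded $\mathrm{Im}\,x$. Then the integral of $f/U$ is the same over all regular $D_\eta$.
\end{lemma}

\begin{proof}
Let $\ip\alpha x=j|\alpha|^2/2+k\kappa$ with $1\le j\le m_\alpha$ and $k\in\Z$, and suppose that only one factor of $U$ vanishes at $x$. The map $x'\mapsto s_\alpha x'+k\kappa\alpha^\vee$ preserves $U$, reverses the line $x+\CC\alpha$ and sends $x$ to $x-j\alpha$. So the residues of $1/U$ along this line at these two points are opposite. By \eqref{qi}, so are those of $f/U$.

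For (1), by Cauchy's theorem it suffices to compare two points $\xi_0\pm s\alpha$ in adjacent chambers. Here $2s>m_\alpha$, and $\xi_0\in\alpha^\perp$ is far from all other walls. Integrate first along the lines parallel to $i\alpha$. The only poles between corresponding lines come from the roots $\pm\alpha$, and their residues cancel in pairs.

For (2), it suffices to compare $\eta_0\pm s\alpha$, where $\eta_0$ lies on exactly one excluded hyperplane $i\ip\alpha\eta=k\kappa$ and $s$ is small. Integrate first along the real lines parallel to $\alpha$. There are $2m_\alpha$ poles between corresponding lines, and again the residues cancel in pairs.
\end{proof}

\section{Baker--Akhiezer functions for the modular group}

\subsection{Integral multiplicities}
Let $m$ be integral and $g\in\GG$. Denote by $\BB_g$ the space of functions $q^{\Phi_g(\lambda,x)}u(\lambda,x)$ which are quasi-invariant in each variable, where $u$ is an exponential polynomial with exponents in $\nn\times\nn$.

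\begin{definition}
A {\bf BA function of type $g$} is an element $\psi_g=q^{\Phi_g}u_g$ of $\BB_g$ such that the coefficient of $q^{\ip\rho{\lambda+x}}$ in $u_g$ equals $1$.
\end{definition}

We use the following result of \cite{C02}, as stated in \cite[Theorems 3.2 and 3.5]{CE}: \emph{a BA function of type $S$ exists}. The functions called $\psi$ and $\Delta$ in \cite{CE} are our $C^{-1/2}\psi_S$ and $C^{-1/2}\Delta$.

\begin{theorem}\label{exist}
For each $g\in\GG$ there is a unique BA function $\psi_g$, and it spans $\BB_g$. We have $\psi_g(\lambda,x)=\psi_{g^*}(x,\lambda)$, and $\psi_g(w\lambda,wx)$ is a constant multiple of $\psi_g(\lambda,x)$ for $w\in W$. Moreover, $\psi_g=q^{\Phi_g(\lambda,x)+\ip\rho{\lambda+x}}\varphi_g$, where
\begin{equation}\label{form}
\varphi_g(\lambda,x)=\sum_{\beta,\gamma\in Q_+}\varphi^g_{\beta\gamma}\,q^{-(\ip\beta\lambda+\ip\gamma x)/c}
=\delta(x)\sum_{\beta\in Q_+}\Gamma^g_\beta(x)\,q^{-\ip\beta\lambda/c}
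\end{equation}
and $\Gamma_0^g=1$. The function $\varphi_g$ depends only on $c$ and on $d$ modulo $c$.
\end{theorem}

\subsection{Proof of Theorem \ref{exist}}
We begin with a two-variable version of the uniqueness argument of \cite{C02}.

\begin{lemma}\label{uniq}
Let $q^{\Phi_g}u\in\BB_g$, and write $u=\sum_\nu u_\nu(x)q^{\ip\nu\lambda}$.

\noindent$(1)$ If $1\le j\le m_\alpha$ and $u_{\nu+j\alpha/c}=0$, then $u_\nu(x)=0$ whenever $q^{\ip\alpha x}=q_\alpha^j$.

\noindent$(2)$ If $u\neq0$, then $u_\rho$ is a nonzero constant multiple of $\Delta$.
\end{lemma}

\begin{proof}
For (1), compare the coefficients of $q^{\ip{\nu+x/c}\lambda}$ in \eqref{qi}.

For (2), choose $\nu$ of maximal height with $u_\nu\ne0$. By (1), $u_\nu$ vanishes at all zeros of $\Delta$. As $\Delta$ has no repeated factors, it divides $u_\nu$, and comparison of Newton polytopes shows that the quotient is constant. Hence the coefficient of $q^{\ip\rho x}$ in $u$ is a nonzero function of $\lambda$. Now $\rho$ is the only point of maximal height in $\nn$. So the same argument, with the variables exchanged, shows that this function is a multiple of $\Delta(\lambda)$. Thus $u_\rho\ne0$ and $\nu=\rho$.
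\end{proof}

It follows that $\dim\BB_g\le1$. This gives uniqueness and the two symmetries. It also gives the last assertion of the theorem, because $ad\equiv1\pmod c$ and $q^{\pm|x|^2/2}$ is quasi-invariant.

Next, let $v\in P^\vee$. The function $q^{\Phi_g(\lambda,x)}u_g(\lambda+c\kappa v,x)$ differs from $\psi_g(\lambda+c\kappa v,x)$ by an exponential factor which is $Q$-periodic in both variables. So it lies in $\BB_g$ and is a multiple of $\psi_g$. Therefore the exponents of $u_g$ in $\lambda$ lie in $\rho+c^{-1}Q$, and by symmetry so do those in $x$. Together with Lemma \ref{uniq}(2), this gives \eqref{form}.

Existence rests on the following proposition, whose proof follows \cite[Section 5.1]{CE}. Define $f_\gamma$ by
\begin{equation}\label{fgam}
\frac{\varphi_g(\lambda,x)\varphi_h(x,\mu)}{\delta(x)\delta^*(x)}=\sum_{\gamma\in(cc')^{-1}Q_+}f_\gamma(\lambda,\mu)\,q^{-\ip\gamma x}.
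\end{equation}

\begin{prop}\label{comp}
Let $g,h,gh\in\GG$. If $\psi_g$ and $\psi_h$ exist, then so does $\psi_{gh}$, and
\begin{equation}\label{star}
\varphi_{gh}(\lambda,\mu)=\sum_\gamma f_\gamma(\lambda,\mu)\,q^{-\ip\gamma{x_0}+|\gamma|^2/2\tau}.
\end{equation}
\end{prop}

\begin{proof}
For big $\xi$ consider
\[
I(\lambda,\mu)=\int_{C_\xi}\frac{\psi_g(\lambda,x)\psi_h(x,\mu)}{\Delta(x)\Delta^*(x)}\,dx .
\]
This function is entire and quasi-invariant in both variables. The series \eqref{fgam} converges absolutely on $C_\xi$. By \eqref{ph0} and termwise integration, $q^{-\Phi_{gh}}I$ equals $q^{\ip\rho{\lambda+\mu}}$ times the right-hand side of \eqref{star}. This is an everywhere convergent Laurent series on a torus. Since $c,c',c''>0$, its exponents lie in $(\rho-\cone)^2$, and the coefficient of $q^{\ip\rho{\lambda+\mu}}$ is $1$.

By Lemma \ref{res} we may integrate over $C_{w\xi}$ instead. There $u_gu_h/(\Delta\Delta^*)$ expands in the $q^{-\ip\gamma x}$ with $\gamma\in w\cone$, and the coefficients have exponents in $\nn\times\nn$. So the same function has a Laurent expansion with exponents in $(w(\rho-\cone))^2$. Laurent expansions are unique, hence by \eqref{poly} all exponents lie in $\nn\times\nn$. Thus $I=\psi_{gh}$.
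\end{proof}

We now use induction on $c$. For $c=1$ take $\psi_g=q^{-(a|\lambda|^2+d|x|^2)/2}\psi_S$. For $c>1$ choose $k\in\Z$ with $0<ck-d<c$, which is possible since $\gcd(c,d)=1$. The lower left entry of $gS_k^{-1}$ is $ck-d$, so Proposition \ref{comp} applies to
\begin{equation}\label{euclid}
g=(gS_k^{-1})\,S_k .
\end{equation}
This proves the theorem. \hfill$\Box$

\begin{remark}
For $\widetilde\psi=q^{\ip\lambda x/c}u_g$, quasi-invariance in $x$ reads $\widetilde\psi(x-\frac12j\alpha)=\epsilon^{-dj}\,\widetilde\psi(x+\frac12j\alpha)$ whenever $\epsilon=q^{\ip\alpha x/c}$ satisfies $\epsilon^c=1$. The conditions of \cite[Section 7.1]{CE} are those with $d\equiv-1\pmod c$.
\end{remark}

\subsection{Arbitrary multiplicities}

\begin{theorem}\label{general}
For $g\in\GG$ there are unique elements $\varphi^g_{\beta\gamma}\in\LL$ which specialize to the coefficients in \eqref{form} for all integral $m$. For every complex $m$, the power series
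\[
\Psi_g(\lambda,x)=\sigma(\lambda)\sigma(x)\varphi_g(\lambda,x)
\]
in the $q^{-\ip{\alpha_i}\lambda/c}$ and $q^{-\ip{\alpha_i}x/c}$ converges absolutely everywhere.
\end{theorem}

Thus $\psi_g=q^{\Phi_g+\ip\rho{\lambda+x}}\varphi_g$ is defined for all $m$. It is meromorphic, with poles only at the zeros of $\sigma(\lambda)\sigma(x)$. By interpolation, we still have $\Gamma_0^g=1$ and $\psi_g(\lambda,x)=\psi_{g^*}(x,\lambda)$. Interpolation also extends the Macdonald eigenvalue equations \cite[Theorem 3.2]{CE} for $\psi_S$ to all $m$, so $\psi_S$ is the self-dual basic Harish-Chandra series.

\subsection{Proof of Theorem \ref{general}}
Put $\varphi=\varphi_S$, $y^\beta=q^{-\ip\beta\lambda}$ and $z^\beta=q^{-\ip\beta\mu}$. For $(g,h)=(S_1,S)$ we have $c=c'=c''=1$, so \eqref{star} becomes an equation for $\varphi$ alone:
\begin{equation}\label{self}
\varphi(\lambda,\mu)=\delta(\lambda)\delta(\mu)+\sum_{\gamma\in Q_+\setminus\{0\}}f_\gamma(\lambda,\mu)\,y^\gamma z^\gamma q^{|\gamma|^2/2}.
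\end{equation}
Grade all monomials by total height. A term of degree $N$ in the last sum comes from a term of degree $N-\htt\gamma<N$ in \eqref{fgam}. Hence \eqref{self} determines the coefficients of $\varphi$ recursively, as elements of $\LL$.

In general, each coefficient on the right of \eqref{star} involves finitely many coefficients of $\varphi_g$, $\varphi_h$ and $1/(\delta\delta^*)$. So the first assertion follows by induction from \eqref{euclid}. By interpolation, \eqref{star} holds for all $m$ as an identity of formal series, whenever $g,h,gh\in\GG$.

\begin{lemma}\label{gam}
Let $E_\beta(x)=\prod(1-q_\alpha^jq^{-\ip\alpha x})$, where the product is over $\alpha\in R_+$ and $j\ge1$ with $\beta-j\alpha\in Q_+$. Then $E_\beta\Gamma_\beta^g$ is an exponential polynomial with coefficients in $\LL$, whose exponents lie in the Newton polytope of $E_\beta$. In particular, $\Gamma^g_\beta$ is bounded on $K+P$ for every compact set $K$ of regular points.
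\end{lemma}

\begin{proof}
For integral $m$ we have $\Gamma^g_\beta=u_{\rho-\beta/c}/\Delta$ with $u=u_g$. By Lemma \ref{uniq}(1), $E_\beta\Gamma^g_\beta$ has no poles, so it is an exponential polynomial. The bound on its exponents follows by taking Newton polytopes in $(E_\beta\Gamma^g_\beta)\Delta=E_\beta u_{\rho-\beta/c}$. This bound does not depend on $m$. So interpolation, applied to the coefficients of the power series $E_\beta\Gamma^g_\beta$, gives it for all $m$.

On $K+P$ each factor of $E_\beta$ has absolute value at least $\varepsilon\max(1,|q^{-\ip\alpha x}|)$ for some $\varepsilon>0$. This gives the last claim.
\end{proof}

We prove convergence in three steps.

\emph{Step 1: $\varphi$ converges near $y=z=0$.} For a power series $f$ let $\|f\|_r$ be the sum of the absolute values of its coefficients, with those of degree $N$ weighted by $r^N$. Choose $0<r\le1/18$ with $\|\delta\|_r^2\le2$ and $\|1/(\delta\delta^*)\|_r\le2$. Let $A_N$ be the part of $\|\varphi\|_r$ of degree at most $N$. By \eqref{self},
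\[
A_N\le2+2rA_{N-1}^2,\qquad A_0=1.
\]
Hence $A_N\le3$ for all $N$.

\emph{Step 2: $\sigma(\lambda)\varphi(\lambda,\mu)$ converges for all $y$ and small $z$.} Write this series as $\sum_\nu p_\nu(y)z^\nu$. By symmetry $p_\nu=(\sigma\delta\Gamma^S_\nu)(\lambda)$, and by Lemma \ref{gam} this is an entire function of $y\in\CC^n$. Write also
\[
\frac{\varphi(x,\mu)}{\delta(x)\delta^*(x)}=\sum_{\gamma,\beta}k_{\gamma\beta}\,q^{-\ip\gamma x}z^\beta,\qquad\text{so that}\quad\sum|k_{\gamma\beta}|\,r^{\htt(\gamma+\beta)}\le6.
\]
Equation \eqref{self} becomes
\[
\sum_\nu p_\nu(y)z^\nu=\sum_{\nu,\gamma,\beta}p_\nu(y)\,k_{\gamma\beta}\,y^{\nu+\gamma}q^{|\nu+\gamma|^2/2}\,z^{\nu+\gamma+\beta}.
\]
For each monomial in $z$ this is a finite identity between entire functions of $y$. Let $y$ range over a compact set, and let $\varepsilon_\nu$ be the supremum of $|y^{\nu+\gamma}|q^{|\nu+\gamma|^2/2}$ over this set and over $\gamma\in Q_+$. Then
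\[
\sum_{\htt\nu\le N}|p_\nu(y)|\,r^{\htt\nu}\le\sum_{\htt\nu\le N}6\varepsilon_\nu|p_\nu(y)|\,r^{\htt\nu}.
\]
We have $6\varepsilon_\nu\le1/2$ for all but finitely many $\nu$. So the left-hand side is bounded independently of $N$ and $y$. Therefore $\sigma(\lambda)\varphi$ is holomorphic on $\CC^n\times\{|z_i|<r\}$, and its Taylor series converges absolutely there.

\emph{Step 3.} Let $g,h,gh\in\GG$. Suppose that $\sigma(\lambda)\varphi_g(\lambda,\xi)$ and $\sigma(\mu)\varphi_h(\xi,\mu)$ converge absolutely for all $\lambda,\mu$ when $\xi$ is deep in the negative chamber. Then so does the series \eqref{fgam} at $x=\xi$, multiplied by $\sigma(\lambda)\sigma(\mu)$. For fixed $\lambda,\mu$ the ratio of $|q^{-\ip\gamma{x_0}+|\gamma|^2/2\tau}|$ to $q^{-\ip\gamma\xi}$ is bounded in $\gamma$, since $\tau>0$. By \eqref{star}, $\Psi_{gh}$ converges absolutely everywhere.

By Step 2 this applies to $(S_1,S)$, which settles the case $c=1$. The general case follows by induction from \eqref{euclid}. \hfill$\Box$

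\medskip

For any $g,h\in\GG$, the left-hand side of \eqref{fgam} equals
\begin{equation}\label{conv}
\frac{\Psi_g(\lambda,x)\Psi_h(x,\mu)}{\sigma(\lambda)\sigma(\mu)\sigma(x)}\prod_{\alpha\in R_+}\frac{1-q^{-\ip\alpha x}}{(t_\alpha q^{-\ip\alpha x};q_\alpha)_\infty}.
\end{equation}
Hence its expansion \eqref{fgam} converges absolutely on $C_\xi$ for every big $\xi$.

From now on $m$ is arbitrary unless stated otherwise. All identities are understood as identities of meromorphic functions.

\section{Orthogonality relations}

\begin{theorem}\label{ort}
Let $g\in\GG$, let $\xi$ be big and let $\lambda-\mu\in P$. Then
\begin{equation}\label{ortrel}
\int_{C_\xi/c\kappa Q^\vee}\frac{\psi_g(\lambda,x)\,\psi_{\bar g}(x,-\mu)}{\Delta(x)\Delta^*(x)}\,dx=\delta_{\lambda,\mu}\,\Delta(\lambda)\Delta(-\lambda).
\end{equation}
\end{theorem}

If $g,h\in\GG$ and $c''=0$, then $\psi_h(x,\mu)$ is $\psi_{\bar g}(x,\mu)$ times a Gaussian in $\mu$. So the theorem covers all such pairs. For $g=S$ and integral $m$ it is \cite[Theorem 4.1]{CE} in case {\bf b}.

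\begin{proof}
We may assume that $\lambda$, and hence $\mu$, is regular. The integrand is the product of $q^{-a(|\lambda|^2-|\mu|^2)/2c}\Delta(\lambda)\Delta(-\mu)$ and
\begin{equation}\label{ct}
\frac{q^{\ip{\lambda-\mu}x/c}}{\delta(x)\delta^*(x)}\sum_{\beta,\beta'\in Q_+}\Gamma^{g^*}_\beta(\lambda)\,\Gamma^{\bar g}_{\beta'}(-\mu)\,q^{-\ip{\beta+\beta'}x/c}.
\end{equation}
By \eqref{conv}, integration extracts the constant term of \eqref{ct}. This term is $1$ if $\lambda=\mu$, and it vanishes unless $\lambda-\mu\in Q_+$. For fixed $\lambda,\mu$ it lies in $\LL$ by Lemma \ref{gam}.

For integral $m$ the numerator in \eqref{ortrel} is quasi-invariant, so by Lemma \ref{res} we may move $\xi$ to the opposite chamber. There the integrand is $q^{\ip{\lambda-\mu}x/c}$ times a series with exponents in $\cone$. So the integral also vanishes unless $\lambda-\mu\in-\cone$. Thus for $\lambda\ne\mu$ the constant term is zero for all integral $m$, and hence for all $m$.
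\end{proof}

\subsection{Cases {\bf a} and {\bf c}}
In this subsection only, we use the data, the weight $\nabla$ and the operators $D^\pi$ of \cite[Section 2]{CE}, in any of the three cases and with complex $m$. Write $\nabla(x)=\nabla_-(x)\nabla_-(-x)$, where $\nabla_-$ collects the factors attached to negative roots. Put $\delta^*=1/\nabla_-$. Let $\delta$ be obtained from $\nabla_-$ by replacing each symbol $(sq^{-\ip\alpha x};q_\alpha)_\infty$ with $(q_\alpha s^{-1}q^{-\ip\alpha x};q_\alpha)_\infty$. In case {\bf b} these are the functions defined earlier.

For generic $\lambda$, let $\phi(\lambda,x)=q^{\ip{\lambda+\rho}x}(1+\cdots)$ be the formal solution of $D^\pi\phi=\mm_\pi(\lambda)\phi$, where the omitted exponents lie in $-\cone\cap P$.

\begin{prop}\label{ac}
For generic $\lambda$ and $\mu\in\lambda+P$, the constant term of
\[
\frac{\phi(\lambda,x)\,\phi(-\mu,x)}{q^{2\ip\rho x}\delta(x)\delta^*(x)}
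\]
equals $\delta_{\lambda,\mu}$.
\end{prop}

\begin{proof}
The case $\lambda=\mu$ is clear. The recursion for the coefficients of $\phi$ divides only by the numbers $\mm_\pi(\lambda)-\mm_\pi(\lambda-\beta)$, which do not depend on $m$. So the constant term is a Laurent polynomial in the square roots of the parameters $t$. If $m$ is integral in the sense of \cite{CE}, the denominator is proportional to the function $\Delta(x)\Delta(-x)$ of that paper, and the constant term vanishes for $\lambda\ne\mu$ by \cite[Theorem 4.1]{CE}. These parameter values are Zariski dense.
\end{proof}

For real $m$ the series $\phi$ converges deep in the negative chamber \cite[Theorem 1.1]{St}, so this constant term is again an integral over $C_\xi/\kappa Q^\vee$.

\subsection{Difference operators of rational slope}

\begin{theorem}\label{ops}
For $g\in\GG$ and $\pi\in P_{++}$ there is a unique difference operator $L^g_\pi=\sum_{\nu\in P}l_\nu(x)T^\nu$ in $x$, with finitely many terms, such that
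\[
L^g_\pi\psi_g=\mm_\pi(\lambda)\psi_g.
\]
Its coefficients are rational in the $q^{\ip{\omega_i}x/c}$. They vanish unless $\nu$ lies in $(c\pi+Q)\cap c\conv(W\pi)$, and
\[
l_{c\pi}(x)=q^{d\ip\pi x+cd|\pi|^2/2}\frac{\Delta(x)}{\Delta(x+c\pi)}.
\]
For fixed $g$ these operators are $W$-invariant and commute.
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{F}
F(\lambda,x)=q^{\ip\lambda x/c}\,\frac{\varphi_g(\lambda,x)}{\delta(x)}=\sum_{\beta\in Q_+}\Gamma^g_\beta(x)\,q^{\ip\lambda{x-\beta}/c}.
\end{equation}
Fix a regular $x$. The series $F(\lambda,x+\nu)$, $\nu\in P$, have distinct leading exponents and leading coefficient $1$. So they are linearly independent, and there is a unique formal expansion
\begin{equation}\label{pieri}
\mm_\pi(\lambda)F(\lambda,x)=\sum_{\nu\in c\pi-Q_+}b_\nu(x)F(\lambda,x+\nu).
\end{equation}
Here $b_{c\pi}=1$, and each $b_\nu$ is a polynomial with integer coefficients in $P$-translates of the $\Gamma^g_\beta$. In terms of $\psi_g$, the coefficients become
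\begin{equation}\label{lb}
l_\nu(x)=b_\nu(x)\,q^{d(2\ip\nu x+|\nu|^2)/2c}\frac{\Delta(x)}{\Delta(x+\nu)}.
\end{equation}

We show that the sum is finite. Let $m$ be integral and put $h=\overline{g^*}$. Apply Theorem \ref{ort} for $g^*$, with $\lambda$ as the variable of integration. As the integral is a constant term, it can be applied termwise to the formal expansion. This gives
\[
l_\nu(x)\Delta(x+\nu)\Delta(-x-\nu)=\int_{C_\xi/c\kappa Q^\vee}\frac{\mm_\pi(\lambda)\psi_g(\lambda,x)\psi_h(\lambda,-x-\nu)}{\Delta(\lambda)\Delta^*(\lambda)}\,d\lambda.
\]
By Lemma \ref{res} we may replace $\xi$ by $w\xi$. The integrand is then $\mm_\pi(\lambda)q^{-\ip\nu\lambda/c}$ times a series with exponents in $-w\cone$. So $b_\nu(x)=0$ unless $\nu/c\in w(\pi-\cone)$ for all $w$, that is, unless $\nu\in c\conv(W\pi)$. Since $b_\nu(x)\in\LL$, the same holds for all $m$.

Linear independence gives uniqueness and commutativity. For integral $m$, the $W$-invariance follows from uniqueness and Theorem \ref{exist}. It extends to all $m$ by interpolation, because $l_\nu(x)$ is rational in the $t_\alpha^{1/2}$.
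\end{proof}

\section{Cherednik--Macdonald--Mehta integrals}

\begin{theorem}\label{imag}
Let $g,h\in\GG$ with $c''>0$. For all complex $m$ and all big $\xi$,
\[
\int_{C_\xi}\frac{\psi_g(\lambda,x)\,\psi_h(x,\mu)}{\Delta(x)\Delta^*(x)}\,dx=\psi_{gh}(\lambda,\mu).
\]
\end{theorem}

\begin{proof}
By \eqref{conv} we may integrate the series \eqref{fgam} termwise. By \eqref{ph0}, the result is $q^{\Phi_{gh}+\ip\rho{\lambda+\mu}}$ times the right-hand side of \eqref{star}. We saw in the proof of Theorem \ref{general} that \eqref{star} holds for all $m$, and that it converges absolutely after multiplication by $\sigma(\lambda)\sigma(\mu)$.
\end{proof}

\begin{theorem}\label{real}
Let $g,h\in\GG$ with $c''<0$. For all complex $m$ and all regular $D_\eta$,
\[
\int_{D_\eta}\frac{\psi_g(\lambda,x)\,\psi_h(-x,\mu)}{\Delta(x)\Delta(-x)}\,dx=\psi_{-gh}(\lambda,\mu).
\]
The integral converges absolutely whenever $\sigma(\lambda)\sigma(\mu)\ne0$.
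\end{theorem}

Take $g=S_\ell$ and $h=S$, so that $gh=\mat{-1}0\ell{-1}$. For integral $m$, the cases $\ell=1$, $\ell>1$ and $\ell=-1$ are Theorems 5.1, 7.2 and 5.6 of \cite{CE}.

The cycle $D_\eta$ runs through all Weyl chambers, whereas $\psi_g$ was defined by its expansion in one of them. The proof of Theorem \ref{real} therefore needs the following estimate. Note that $\varphi_g(\lambda,x)/\delta(x)$ is holomorphic when $x$ is regular and $\sigma(\lambda)\neq0$.

\begin{prop}\label{growth}
Let $K$ be a compact set of regular points, and let $\Lambda\subset\VC$ be a compact set on which $\sigma$ has no zeros. Then there is a constant $A$ such that
\[
|\varphi_g(\lambda,x)/\delta(x)|\le Ae^{A\|x\|}\qquad(\lambda\in\Lambda,\ x\in K+P).
\]
\end{prop}

This applies in particular to a regular $D_\eta$, which has the form $K+P$.

\subsection{Proof of Proposition \ref{growth}}
It suffices to bound the function \eqref{F}. By Lemma \ref{gam}, the coefficients in \eqref{pieri} are bounded on $K+P$. By \eqref{lb} and $W$-invariance,
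\[
b_{cw\pi}(x)=\frac{\Delta(w^{-1}x)}{\Delta(w^{-1}x+c\pi)}\cdot\frac{\Delta(x+cw\pi)}{\Delta(x)}.
\]
This is a nonzero constant times a finite product of factors
\[
\left(\frac{1-q_\alpha^jq^{\ip\alpha x}}{1-t_\alpha^{-1}q_\alpha^jq^{\ip\alpha x}}\right)^{\pm1},\qquad\alpha\in R,\ j\in\Z.
\]
Let $Z$ be the set of $x$ with $q^{\ip\alpha x}\in t_\alpha q_\alpha^{\Z}$ for some $\alpha\in R$. Assume first that $K\cap Z=\emptyset$. Then $1/b_{cw\pi}$ is also bounded on $K+P$.

Let $x\in K$ and $\nu\in P$. Choose $w$ such that $w^{-1}\nu$ is dominant, and $i$ such that $\ip{w^{-1}\nu}{\alpha_i}$ is maximal. This maximum is at least $\varepsilon\|\nu\|$, where $\varepsilon>0$ depends only on $R$. Apply \eqref{pieri} with $\pi=\omega_i$ at the point $x+\nu-cw\omega_i$. It expresses $F(\lambda,x+\nu)$ as a combination, with uniformly bounded coefficients, of the values
\[
F(\lambda,x+\nu-w\beta),\qquad\beta\in P\setminus\{0\},\quad c\omega_i-\beta\in c\conv(W\omega_i).
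\]
(The value $\beta=c\omega_i$ accounts for the left-hand side of \eqref{pieri}.) These $\beta$ form a finite subset of $\cone$. Moreover $\ip\beta{\omega_i}>0$, because $\omega_i$ is the only point of $\conv(W\omega_i)$ at which $\ip\cdot{\omega_i}$ is maximal. So $\alpha_i$ occurs in $\beta$ with a positive coefficient. After decreasing $\varepsilon$ we get $\ip\nu{w\beta}\ge\varepsilon\|\nu\|$, and hence
\[
\|\nu-w\beta\|\le\|\nu\|-\varepsilon/2
\]
once $\|\nu\|$ is large. After $O(\|\nu\|)$ such steps we reach a fixed finite subset of $P$. Each step costs a bounded factor, which proves the estimate.

In general, $Z$ is a locally finite union of hyperplanes. So every regular point has a compact neighbourhood $B$ and a vector $e\in\VC$ such that $B+\{se:|s|\le1\}$ consists of regular points and $B+\{se:|s|=1\}$ misses $Z$. The estimate holds on the $P$-translates of the latter set. By the maximum principle in $s\in\CC$, it holds on $B+P$. Finitely many such $B$ cover $K$. \hfill$\Box$

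\subsection{Proof of Theorem \ref{real}}
Put $G(x)=q^{-\tau|x-x_1|^2/2}$ and
\begin{equation}\label{H}
\begin{split}
H(x)&=\frac{\varphi_g(\lambda,x)}{\delta(x)}\,\frac{\varphi_h(-x,\mu)}{\delta(-x)}\\
&=\sum_{\beta,\beta'\in Q_+}\Gamma^g_\beta(x)\,\Gamma^{h^*}_{\beta'}(-x)\,q^{-\ip\beta\lambda/c-\ip{\beta'}\mu/c'}.
\end{split}
\end{equation}
By Theorem \ref{general}, this series converges absolutely for each regular $x$ if $\mathrm{Re}\,\lambda$ and $\mathrm{Re}\,\mu$ are big. In view of \eqref{ph1} we must show that
\begin{equation}\label{J}
J(\lambda,\mu):=\int_{D_\eta}G(x)H(x)\,dx=\varphi_{-gh}(\lambda,\mu).
\end{equation}
By Proposition \ref{growth}, the integral converges absolutely and is holomorphic where $\sigma(\lambda)\sigma(\mu)\ne0$.

Suppose first that $m$ is integral. Then \eqref{H} is a finite sum, $J$ is entire, and by Lemma \ref{res}(2) it does not depend on $\eta$. Translate $\lambda$ or $\mu$ by an element of $cc'c''\kappa Q^\vee$. This leaves $H$ unchanged and moves $x_1$ by an element of $cc'\kappa Q^\vee$, which is a period of $H$. After a change of variable, the only effect is to replace $D_\eta$ by another regular cycle. Hence $J$ is periodic, and so it has a Laurent expansion.

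The coefficients in \eqref{H} are bounded on $D_\eta$, and $\int|G|\,dx$ is bounded when $\mathrm{Im}\,\lambda$ and $\mathrm{Im}\,\mu$ are bounded. With periodicity, this gives
\[
\bigl|q^{\ip\rho{\lambda+\mu}}J(\lambda,\mu)\bigr|\le\mathrm{const}\cdot\max_{\nu,\nu'\in\nn}\bigl|q^{\ip\nu\lambda+\ip{\nu'}\mu}\bigr|
\]
for all $\lambda,\mu$. By Cauchy's inequalities, the exponents of $q^{\ip\rho{\lambda+\mu}}J$ lie in $\nn\times\nn$. The integral in the theorem is quasi-invariant in $\lambda$ and $\mu$, so it belongs to $\BB_{-gh}$. Finally, let real $\lambda,\mu$ tend to infinity along a ray inside the negative chamber. Then $H\to1$ uniformly on $D_\eta$, so $J\to1$. By Theorem \ref{exist}, this proves \eqref{J} for integral $m$ and all $\lambda,\mu$.

Now let $m$ be arbitrary, and fix big $\lambda,\mu\in V$. Replace $(\lambda,\mu)$ by $(\lambda+cv,\mu+c'v)$ with $v\in iV$. This substitution does not change $x_1$, and hence does not change $G$. Both sides of \eqref{J} become continuous functions on the torus $iV/c''\kappa Q^\vee$. By Proposition \ref{growth} and Fubini's theorem, the Fourier coefficient of the left-hand side at $q^{-\ip\gamma v}$ is
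\[
\sum_{\beta+\beta'=\gamma}q^{-\ip\beta\lambda/c-\ip{\beta'}\mu/c'}\int_{D_\eta}G(x)\,\Gamma^g_\beta(x)\,\Gamma^{h^*}_{\beta'}(-x)\,dx.
\]
That of the right-hand side is
\[
\sum_{c\beta+c'\beta'=|c''|\gamma}\varphi^{-gh}_{\beta\beta'}\,q^{-(\ip\beta\lambda+\ip{\beta'}\mu)/|c''|}.
\]
Both sums run over $\beta,\beta'\in Q_+$ and are finite. For fixed $\lambda,\mu$ both expressions lie in $\LL$, the first by Lemma \ref{gam}. They agree for all integral $m$, so they agree identically. Thus \eqref{J} holds on an open subset of $V\times V$, and therefore everywhere. \hfill$\Box$

\subsection{Modular transformations of the operators}
The operator $L^g_\pi$ depends only on the bottom row of $g$, and we denote it by $L^{c,d}_\pi$. For (quasi-)minuscule $\pi$, the operator $L_\pi^{1,0}$ is the Macdonald operator. Define the formal adjoint by $(lT^\nu)^\dagger=\Delta\Delta^*\circ T^{-\nu}\circ l/(\Delta\Delta^*)$.

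\begin{prop}
We have $L_\pi^{c,d+c}=q^{-|x|^2/2}\circ L_\pi^{c,d}\circ q^{|x|^2/2}$. If $d>0$, then
\[
(L^{c,d}_\pi)^\dagger_x\,\psi_S(x,\mu)=(L^{d,-c}_\pi)_\mu\,\psi_S(x,\mu).
\]
\end{prop}

\begin{proof}
The first formula holds because $\varphi_g$ depends only on $c$ and on $d$ modulo $c$.

For the second, fix a generic $\mu$. Deep in the negative chamber, the difference of the two sides is a convergent series $\mathcal E=q^{\ip{\mu+\rho}x}\sum e_\gamma q^{-\ip\gamma x}$, where $\gamma$ runs over finitely many translates of $c^{-1}Q_+$. Integrate $\psi_g(\lambda,x)\mathcal E/(\Delta\Delta^*)$ over $C_\xi$ with $\xi$ deep in the chamber. Shifting the contour moves the first operator onto $\psi_g$. The bottom row of $gS$ is $(d,-c)$. So by Theorems \ref{ops} and \ref{imag} both terms give $\mm_\pi(\lambda)\psi_{gS}(\lambda,\mu)$, and the integral is zero.

Suppose that $\mathcal E\neq0$, and take $\gamma$ of minimal height with $e_\gamma\ne0$. Termwise integration gives $q^{\Phi_{gS}+\ip\rho\lambda}$ times a series in $\lambda$, in which $q^{-\ip\gamma\lambda/d}$ has a nonzero coefficient. This is a contradiction.
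\end{proof}

By the Euclidean algorithm, these two rules determine every $L^{c,d}_\pi$ from $L_\pi^{1,0}$. They are conjugation by the Gaussian and the Fourier transform, the two operations which generate the modular action in \cite{Ch2}. We do not carry out a formal comparison with double affine Hecke algebras here.

\section{Summation formulas}

Let $g,h\in\GG$ with $c''<0$. Write $\varphi_{-gh}=\sum_{\beta\in Q/c''Q}\varphi^{[\beta]}$, where $\varphi^{[\beta]}$ collects the terms of the double series \eqref{form} whose first index is congruent to $\beta$. Since $\sigma(\lambda)$ involves only indices in $c''Q$, each $\varphi^{[\beta]}$ is meromorphic. Let $\psi_{-gh}=\sum\psi_{-gh}^{[\beta]}$ be the corresponding decomposition.

\begin{theorem}\label{sum}
For all complex $m$ and all regular $\zeta\in\VC$,
\begin{multline}\label{sumf}
\sum_{x\in\zeta+Q}\frac{\psi_g(\lambda,x)\,\psi_h(-x,\mu)}{\Delta(x)\Delta(-x)}\\
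=\sum_{\beta\in Q/c''Q}\psi^{[\beta]}_{-gh}(\lambda,\mu)\sum_{x\in\zeta+Q}q^{-\tau|x-x_1-c\beta/c''|^2/2}.
\end{multline}
In particular, the basic Harish-Chandra series satisfies
\begin{multline}\label{sum1}
\sum_{x\in\zeta+Q}\frac{\psi_S(\lambda,x)\,\psi_S(\mu,-x)}{\Delta(x)\Delta(-x)}\,q^{|x|^2/2}\\
=q^{-(|\lambda|^2+|\mu|^2)/2}\,\psi_S(\lambda,\mu)\sum_{x\in\zeta+Q}q^{|x+\lambda-\mu|^2/2}.
\end{multline}
\end{theorem}

Adding over the cosets of $Q$ in $P$ gives the same formulas with sums over $\zeta+P$. For integral $m$, formula \eqref{sum1} then becomes \cite[Theorem 6.1]{CE}.

\begin{proof}
Let $v\in P^\vee$, and replace $\lambda$ by $\lambda+c\kappa v$ in \eqref{J}. This leaves $H$ unchanged. It replaces $G(x)$ by $G(x-\kappa v/\tau)=G(x)e_v(x)$, where $e_v$ is a nonzero constant multiple of $e^{2\pi i\ip vx}$. Hence
\[
\int_{D_\eta}G(x)H(x)e_v(x)\,dx=\varphi_{-gh}(\lambda+c\kappa v,\mu)=\sum_\beta\varphi^{[\beta]}(\lambda,\mu)\,e^{2\pi i\ip v{c\beta/c''}}.
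\]
On the other hand, $\int Ge_v\,dx=1$, so $\int G(x-s)e_v(x)\,dx=e^{2\pi i\ip vs}$ for $s\in V$. Choose representatives $\beta$ and consider
\[
G(x)H(x)-\sum_\beta\varphi^{[\beta]}(\lambda,\mu)\,G(x-c\beta/c'').
\]
We have shown that its integral against $e^{2\pi i\ip vx}$ vanishes for all $v\in P^\vee$. By Proposition \ref{growth}, its sum over $\zeta+Q$ converges locally uniformly for regular $\zeta$. Since $P^\vee$ is dual to $Q$, all Fourier coefficients of this sum on $D_\eta/Q$ vanish. So the sum is zero on every regular $D_\eta$, and by continuity at every regular $\zeta$. By \eqref{ph1} this is \eqref{sumf}. Formula \eqref{sum1} is the case $g=S_{-1}$, $h=S$.
\end{proof}

\begin{remark}
The translated theta functions in \eqref{sumf} do occur. Take $R=A_1$ with $|\alpha|^2=2$, and $g=S_{-\ell}$, $h=S$. Put $X=q^{\ip\alpha x}$, $y=q^{-\ip\alpha\lambda}$ and $z=q^{-\ip\alpha\mu}$. Then
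\[
\Gamma^S_\alpha(x)=B\Bigl(1+\frac{q-t}{X-q}\Bigr),\qquad B=\frac{q(1-t)}{t(1-q)},\qquad \frac{G(x+\alpha)}{G(x)}=\frac{(qX)^\ell z}{y}.
\]
Shifting $x$ by $\alpha$ in the term containing $1/(X-q)$, we find
\begin{multline*}
\sum_xG(x)\bigl(y\Gamma^S_\alpha(x)+z\Gamma^S_\alpha(-x)\bigr)\\
=B\sum_xG(x)\Bigl(y+z+(q-t)z\sum_{k=1}^{\ell-1}q^{k-1}X^k\Bigr).
\end{multline*}
This is the part of $\sum_xGH$ of degree one in $(y,z)$, for fixed $\lambda-\mu$. For $\ell\ge3$ and $t\ne1,q$ it is not proportional to $\sum_xG(x)$ as a function of $\zeta$, even when we sum over $\zeta+P$. So the formula with a single theta function, stated without proof in \cite[Theorem 7.4]{CE}, should be replaced by \eqref{sumf}.
\end{remark}

\end{document}
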